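# Stable arithmetic regularity for functions on arbitrary groups, with the optimal tower height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Pillay proved that a stable function on an amenable group is almost constant on all translates of a unitary Bohr set of bounded complexity. Their bound is ineffective. We remove amenability and give an explicit bound, with Bohr radius $1/4$. For relative error $\gamma$, the dimension of the Bohr set is at most a tower of $d-1$ exponentials over a polynomial in $1/\gamma$, where $d$ is the sequential fat-shattering dimension at one scale. We show that this height is optimal for every $d$. For abelian groups there is no tower: the dimension is polynomial in $d$ and $\log(1/\gamma)$.

## 1. Introduction

For a homomorphism $\tau:G\to \mathrm U(n)$, with $n\ge1$, the *Bohr set* of dimension $n$ and radius $\delta$ is
$$B(\tau,\delta)=\{g:\|\tau(g)-I\|<\delta\},$$
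where $\|\cdot\|$ is the operator norm. It is conjugation invariant, so its left and right translates coincide.

A function $f:G\to\mathbb R$ is *$\epsilon$-constant* on $X$ if $|f(x)-f(y)|<\epsilon$ for all $x,y\in X$. Given a measure $\mu$, it is *$\zeta$-almost $\epsilon$-constant* on $X$ if this holds after deleting a set of measure at most $\zeta$.

The function $f$ is *$(k,\epsilon)$-stable* if there are no $a_1,\dots,a_k,b_1,\dots,b_k\in G$ with $|f(a_ib_j)-f(a_jb_i)|\ge\epsilon$ for all $i<j$. It is *$\mathbf k$-stable* if it is $(\mathbf k(\epsilon),\epsilon)$-stable for every $\epsilon>0$.

We write $\log=\log_2$, $\mathrm{tw}_0(x)=x$ and $\mathrm{tw}_{i+1}(x)=2^{\mathrm{tw}_i(x)}$. Implied constants without subscripts are absolute.

### 1.1 Previous results

**Theorem (Conant–Pillay [CP, Theorem 1.1]).** *Fix $\epsilon>0$, $\mathbf k$, and a positive function $\zeta(\delta,n)$. Let $G$ be amenable, with a left-invariant finitely additive probability measure, and let $f:G\to[-1,1]$ be $\mathbf k$-stable. Then there is a Bohr set $B$ of radius $\delta$ and dimension $n$, with $\delta^{-1},n\le O_{\mathbf k,\zeta,\epsilon}(1)$, such that $f$ is $\zeta(\delta,n)$-almost $\epsilon$-constant on all translates of $B$.*

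The proof uses ultraproducts and gives no explicit bound. Amenability enters through Kazhdan's theorem on approximate representations.

Effective results are known in two neighbouring settings.

* Conant and Terry [CT2] proved polynomial regularity lemmas for stable binary functions on finite sets. Their partitions carry no group structure.
* For $k$-stable *subsets* of finite groups and error $\gamma$, Conant [C] obtained a subgroup of index $\gamma^{-O_k(1)}$, improving on [TW1, TW2, CPT]. For a *normal* subgroup, which is the analogue of a Bohr set, his bound is a tower of height $O_k(1)$. In [C, §4.1] he raises the question of a better bound when one asks only for regularity on every coset.

To my knowledge, no effective or non-amenable version of the Conant–Pillay theorem was known, and no tower-type lower bound was known in either problem.

### 1.2 Two definitions

**Measures.** A bounded function $f$ is *weakly almost periodic* (WAP) if the two iterated limits of $f(a_ib_j)$ agree whenever both exist [G]. Every bounded $\mathbf k$-stable function is WAP, as is every function on a finite group.

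For every group $G$, the WAP functions carry a unique left-invariant mean $m$ [RN, BJM]. Call a finitely additive probability measure on the subsets of $G$ *admissible* if its integral agrees with $m$ on WAP functions. Admissible measures exist on every group, by Hahn–Banach. On an amenable group, every left-invariant measure is admissible.

**Trees.** An *$\epsilon$-tree of height $h$* for $f$ consists of nodes $a_\sigma\in G$, for $\sigma\in\{0,1\}^{<h}$, and leaves $b_\omega\in G$, for $\omega\in\{0,1\}^h$, such that
$$f(a_\sigma b_{\omega'})-f(a_\sigma b_\omega)>\epsilon\quad\text{whenever $\omega$ extends $\sigma0$ and $\omega'$ extends $\sigma1$.}$$
Let $\dim_\epsilon f$ be the supremum of the heights of such trees. This is the sequential fat-shattering dimension of the translates of $f$. For an indicator function and $\epsilon<1$, it is the Littlestone dimension.

Applying [CT1, Corollary 1.12] to $(f(xy)+1)/2$ gives
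$$f:G\to[-1,1]\text{ is $(k,\epsilon)$-stable}\quad\Longrightarrow\quad \dim_{3\epsilon}f<\lceil2/\epsilon\rceil4^k. \tag{1}$$

### 1.3 New results

**Theorem A (all groups, explicit bound).** *Let $G$ be any group and $\epsilon>0$. Let $f:G\to\mathbb R$ be WAP, with $\dim_\epsilon f\le d$ for an integer $d\ge1$. Given $\zeta:\mathbb N\to(0,1]$, put*
$$\Phi(n)=n^2+\left\lceil 2^{d+5}/\zeta(n)\right\rceil^{2d}.$$
*Then there are $n\le\Phi^{\circ d}(1)$ and $\tau:G\to\mathrm U(n)$ with the following property. For every admissible $\mu$, the function $f$ is $\zeta(n)$-almost $10\epsilon$-constant on every translate of $B(\tau,1/4)$, and each translate has measure at least $81^{-n^2}$.*

Here $\Phi^{\circ d}$ is the $d$-fold iterate. The bound depends on $f$ at only one scale, and the same Bohr set works for all admissible measures.

**Corollary B.** *Let $0<\gamma\le1/2$.*

1. *The Conant–Pillay theorem holds for every group and every admissible measure, with $\delta=1/4$ and $n\le\Phi^{\circ d}(1)$. Here $d=\lceil60/\epsilon\rceil4^{\mathbf k(\epsilon/30)}$, and $\Phi$ is formed from $\min\{1,\zeta(1/4,n)\}$.*
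2. *Under the hypotheses of Theorem A, $f$ is $\gamma\mu(B)$-almost $10\epsilon$-constant on all translates of a Bohr set $B$ of radius $1/4$ and dimension at most*
$$\mathrm{tw}_{d-1}\big((2^d/\gamma)^{O(d)}\big).$$
3. *Let $G$ be finite and let $A\subseteq G$ have Littlestone dimension at most $d$. Then there are a normal subgroup $H$ of index at most $\mathrm{tw}_{d}\big((2^d/\gamma)^{O(d)}\big)$ and a union $D$ of cosets of $H$ with $|A\triangle D|\le\gamma|H|$.*

**Theorem C (lower bound).** *Let $d\ge1$, let $\gamma:\mathbb N\to(0,1/14]$ be nonincreasing, and put*
$$\Psi(n)=3^{n-1}\left\lfloor \frac1{7\gamma(n)}\right\rfloor.$$
*There are a finite group $G$, with uniform measure $\mu$, and a function $f:G\to\{0,1\}$ with the following properties.*

1. *For every $\epsilon>0$, $\dim_\epsilon f\le d$ and $f$ is $(3d+2,\epsilon)$-stable.*
2. *Suppose $f$ is $\zeta$-almost $1$-constant on a Bohr set $B$ of dimension $n$ and radius $\delta$. Suppose also that either $\zeta\le\gamma(n)81^{-n^2}$, or both $\delta\le1/2$ and $\zeta\le\gamma(n)\mu(B)$. Then $n\ge\Psi^{\circ d}(1)$.*
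3. *If $\gamma$ is constant, then $\Psi^{\circ d}(1)\ge\mathrm{tw}_{d-1}(\lfloor1/(7\gamma)\rfloor)$. Moreover, every normal subgroup $H$ on which $f$ is $\gamma\mu(H)$-almost $1$-constant has index at least $\mathrm{tw}_{d}(\lfloor1/(7\gamma)\rfloor)$.*

Thus the tower heights in Corollary B(2) and B(3) are exactly optimal. Also, the tower in Conant's normal subgroup theorem must have height $\Omega(k)$, even if one asks only for regularity on every coset.

**Theorem D (abelian groups).** *Let $G,f,\epsilon,d$ be as in Theorem A, with $G$ abelian. Let $0<\gamma\le1/2$ and $L=d(d+\log(1/\gamma))$. There is a Bohr set $B$ with*
$$n=O(dL^4),\qquad \log(1/\delta)=O(dL),$$
*such that, for every admissible $\mu$, the function $f$ is $\gamma\mu(B)$-almost $10\epsilon$-constant on all translates of $B$. Moreover, $\mu(B)\ge\exp(-O(d^2L^5))$.*

The proofs build on several existing ideas. Packing bounds were used to produce large stabilizers in [AFZ]. Failures of regularity at successive scales were turned into trees or orders in [TW1, TW2, C]. Further credits appear where the ideas are used.

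## 2. Reduction to compact groups

Comparing volumes in the $2n^2$-dimensional real space of complex matrices shows that a $\delta$-separated subset of $\mathrm U(n)$ has at most
$$(1+2/\delta)^{2n^2} \tag{2}$$
elements. Hence that many translates of $B(\tau,\delta)$ cover the group.

We use the following classical facts; see [dLG, RN] and [BJM, Chapter 4]. The WAP functions on $G$ are the restrictions of the continuous functions on a compact semigroup $W$. Multiplication in $W$ is separately continuous, and $G$ is dense in $W$. The smallest ideal $K$ of $W$ is a compact topological group whose identity $e$ is central in $W$. The mean $m$ is integration against the Haar probability measure $\lambda$ of $K$.

**Lemma 1.** *Let $f$ be WAP. There are a compact metrizable group $K$, a homomorphism $\iota:G\to K$ with dense image, and a continuous $F:K\to\mathbb R$ such that*
$$m(h\circ\iota)=\int h\,d\lambda\quad(h\in C(K)),\qquad m(|f-F\circ\iota|)=0,\qquad \dim_\epsilon F\le\dim_\epsilon f.$$

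*Proof.* Let $\tilde f$ be the extension of $f$ to $W$. Put $\iota(g)=ge$ and $F=\tilde f|_K$. The map $w\mapsto we$ is a continuous homomorphic retraction of $W$ onto $K$. This gives the density of $\iota(G)$ and the first two identities.

A tree is defined by finitely many strict inequalities. So a tree for $F$ can be perturbed to have nodes $\iota(a_\sigma)$ and leaves $\iota(b_\omega)$. Take a net $g_\alpha\to e$ from $G$. Then
$$f(a_\sigma b_\omega g_\alpha)\longrightarrow F(\iota(a_\sigma)\iota(b_\omega)).$$
For large $\alpha$, the nodes $a_\sigma$ and leaves $b_\omega g_\alpha$ form a tree for $f$.

Finally, by Peter–Weyl, $F$ factors through a metrizable quotient of $K$. Replace $K$ by that quotient. ∎

Fix $K,\iota,F$ as in Lemma 1, with $\dim_\epsilon F\le d$. Call a Borel set $E\subseteq K$ *$\zeta$-good* if there is a closed interval $J$ of length $9\epsilon$ such that
$$\lambda\{x\in E:F(x)\notin J\}\le\zeta.$$

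**Lemma 2.** *Let $\tau:K\to\mathrm U(n)$ be a continuous homomorphism. Suppose every translate of $C=\{x:\|\tau(x)-I\|\le\delta\}$ is $\zeta$-good. Then, for every admissible $\mu$, the function $f$ is $\zeta$-almost $10\epsilon$-constant on every translate of $B=B(\tau\circ\iota,\delta)$. Each translate has measure at least $\lambda(B(\tau,\delta))$.*

*Proof.* For closed $E\subseteq K$, majorizing $1_E$ by continuous functions gives $\mu(\iota^{-1}E)\le\lambda(E)$. The reverse inequality therefore holds for open sets. This proves the last assertion.

Given $g\in G$, let $J$ witness that $\iota(g)C$ is good. Delete from $gB$ the two sets
$$\iota^{-1}\{x\in\iota(g)C:\operatorname{dist}(F(x),J)\ge\epsilon/4\}\quad\text{and}\quad\{|f-F\circ\iota|\ge\epsilon/4\}.$$
The first has measure at most $\zeta$, and the second is null. On the remainder, $\operatorname{dist}(f,J)<\epsilon/2$. ∎

## 3. Two ways to build a tree

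**Lemma 3 (packing).** *Let $\nu$ be a Borel probability measure on $K$, let $0<\eta\le1$, and let $X\subseteq K$. There is $T\subseteq X$ with $|T|\le(4/\eta)^d$ such that every $b\in X$ has some $b'\in T$ with*
$$\nu\{x:|F(xb)-F(xb')|>\epsilon\}\le\eta.$$

*Proof.* Call a set *separated* if the displayed inequality fails for all its pairs of distinct elements. We claim that a finite separated set $T$ with $|T|>(4/\eta)^{h-1}$ contains the leaves of an $\epsilon$-tree of height $h$. Taking $h=d+1$ then shows that a maximal separated subset of $X$ has the required properties.

The case $h=0$ is trivial. Let $h\ge1$ and $M=|T|\ge2$. By averaging, there is $a\in K$ such that $|F(ab)-F(ab')|>\epsilon$ for more than $\eta\binom M2$ pairs. List the values $F(ab)$, $b\in T$, as $v_1\le\dots\le v_M$, and put $s=\lceil\eta M/4\rceil$.

Suppose $v_{M-s+1}-v_s\le\epsilon$. Then each of these pairs involves one of the first $s-1$ or last $s-1$ indices. There are at most $2(s-1)(M-1)<\eta\binom M2$ such pairs, a contradiction.

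So the lowest $s$ and highest $s$ values are more than $\epsilon$ apart. Since $s>(4/\eta)^{h-2}$, each of the two corresponding subsets of $T$ contains the leaves of a tree of height $h-1$. Join these trees at the root $a$. ∎

**Lemma 4 (at most $d$ bad scales).** *Let $C_0,\dots,C_d\subseteq K$ be symmetric Borel sets containing the identity. Let $g_i\in K$ and $\zeta_i>0$. Suppose that, for all $i<d$ and all $w\in C_{i+1}^2\cdots C_d^2$,*
$$\lambda\{x\in g_iC_i:|F(xw)-F(x)|>4\epsilon\}\le2^{-d-1}\zeta_i. \tag{3}$$
*Then $g_iC_i$ is $\zeta_i$-good for some $i$.*

*Proof.* Suppose not. For $E=g_iC_i$, put
$$u=\inf\{r:\lambda(E\cap\{F\le r\})>\zeta_i/2\},\qquad v=\sup\{r:\lambda(E\cap\{F\ge r\})>\zeta_i/2\}.$$
The sets $E\cap\{F<u\}$ and $E\cap\{F>v\}$ each have measure at most $\zeta_i/2$. Hence $v-u>9\epsilon$. Moving $u$ and $v$ slightly inward gives sets $P_i,Q_i\subseteq g_iC_i$, each of measure greater than $\zeta_i/2$, such that $F(q)-F(p)>9\epsilon$ for all $p\in P_i$ and $q\in Q_i$.

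We choose $t_i\in C_i^2$ in the order $i=d,d-1,\dots,0$. Given $t_{i+1},\dots,t_d$, put
$$W_i=\{t_{i+1}^{\omega_{i+1}}\cdots t_d^{\omega_d}:\omega_j\in\{0,1\}\},$$
with $W_d=\{1\}$. Since $|W_i|\le2^d$, condition (3) lets us choose $p_i\in P_i$ and $q_i\in Q_i$ such that
$$|F(p_iw)-F(p_i)|\le4\epsilon,\qquad|F(q_iw)-F(q_i)|\le4\epsilon\qquad(w\in W_i).$$
Set $t_i=p_i^{-1}q_i\in C_i^2$.

For $\omega\in\{0,1\}^{d+1}$ and $\sigma\in\{0,1\}^i$ with $i\le d$, define
$$b_\omega=t_0^{\omega_0}\cdots t_d^{\omega_d},\qquad a_\sigma=p_i\big(t_0^{\sigma_0}\cdots t_{i-1}^{\sigma_{i-1}}\big)^{-1}.$$
If $\omega$ extends $\sigma0$, then $a_\sigma b_\omega\in p_iW_i$. If $\omega'$ extends $\sigma1$, then $a_\sigma b_{\omega'}\in q_iW_i$. Therefore
$$F(a_\sigma b_{\omega'})-F(a_\sigma b_\omega)>9\epsilon-8\epsilon=\epsilon.$$
This is an $\epsilon$-tree of height $d+1$, a contradiction. ∎

## 4. Proofs of Theorem A and Corollary B

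The next lemma is Bogolyubov's argument [B] in operator form.

**Lemma 5.** *Let $S\subseteq K$ be a symmetric Borel set of measure $\sigma>0$. There is a continuous unitary representation $\pi$ of dimension at most $\sigma^{-2}$ with $B(\pi,\sqrt2)\subseteq S^4$.*

*Proof.* Let $T$ be the operator on $L^2(K)$ with kernel $1_S(x^{-1}y)$. It is self-adjoint, commutes with the left translations $L_g$, and has squared Hilbert–Schmidt norm $\sigma$. Let $V$ be the sum of the eigenspaces whose eigenvalues have square at least $\sigma^3$. Then $\dim V\le\sigma^{-2}$, and $V$ contains the constants. Put $\pi(g)=L_g|_V$.

Write $1_S=\sigma+v+w$, where $v\in V$ has mean zero and $w\perp V$. The function
$$u=T1_S=\sigma^2+Tv+Tw$$
vanishes outside $S^2$. Also $\|Tw\|^2\le\sigma^3(\sigma-\sigma^2)<\sigma^4$.

If $\|\pi(g)-I\|<\sqrt2$, then $\operatorname{Re}\langle L_gTv,Tv\rangle\ge0$. By orthogonality,
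$$\operatorname{Re}\langle L_gu,u\rangle\ge\sigma^4-\|Tw\|^2>0.$$
Hence $gS^2$ meets $S^2$, and so $g\in S^4$. ∎

**Proof of Theorem A.** Put $n_i=\Phi^{\circ i}(1)$, $\zeta_i=\zeta(n_i)$ and $\eta_i=2^{-d-3}\zeta_i$. Define
$$S_i=\{t\in K:\lambda\{x:|F(xt)-F(x)|>\epsilon\}\le\eta_i\}.$$
This set is symmetric, and it is closed by Fatou's lemma. By Lemma 3 with $\nu=\lambda$, at most $(4/\eta_i)^d$ left translates of $S_i$ cover $K$. Lemma 5 gives a representation $\pi_i$ of dimension at most $(2^{d+5}/\zeta_i)^{2d}$ with $B(\pi_i,\sqrt2)\subseteq S_i^4$. By the triangle inequality and right invariance of $\lambda$,
$$\lambda\{x:|F(xw)-F(x)|>4\epsilon\}\le4\eta_i=2^{-d-1}\zeta_i\qquad(w\in B(\pi_i,\sqrt2)). \tag{4}$$

Let $\tau_0$ be the trivial one-dimensional representation. Let $\tau_{i+1}$ be $(\tau_i\otimes\tau_i)\oplus\pi_i$, padded with trivial summands to have dimension exactly $n_{i+1}$. Put
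$$C_i=\{x:\|\tau_i(x)-I\|\le1/4\}.$$

Every $\tau_i$ has a trivial summand. So if $z$ is an eigenvalue of $\tau_i(x)$, then both $z$ and $z^2$ are eigenvalues of $\tau_{i+1}(x)$. For $x\in C_{i+1}$ we have $|z+1|\ge7/4$, and therefore
$$\|\tau_i(x)-I\|\le\tfrac47\|\tau_{i+1}(x)-I\|.$$
Iterating this inequality, every $w\in C_{i+1}^2\cdots C_d^2$ satisfies
$$\|\pi_i(w)-I\|\le\|\tau_{i+1}(w)-I\|\le\frac12\sum_{j\ge0}(4/7)^j=\frac76<\sqrt2.$$

By (4), condition (3) holds for every choice of the $g_i$. If each $C_i$ had a translate that is not $\zeta_i$-good, Lemma 4 would be contradicted. So for some $i\le d$, all translates of $C_i$ are $\zeta(n_i)$-good. Since $n_i\le n_d$, Lemma 2 and (2) complete the proof. ∎

**Proof of Corollary B.** Part 1 follows from (1) at scale $\epsilon/30$ and Theorem A at scale $\epsilon/10$.

For parts 2 and 3, take $\zeta(n)=\gamma2^{-17n^2}$. Then $\Phi(n)\le2^{an^2}$ for some $a\ge4$ with $a=O(d(d+\log(1/\gamma)))$. The numbers $y_i=3an_i^2$ satisfy $y_0=3a$ and $y_{i+1}\le2^{y_i}$. Consequently,
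$$12n^2\le y_d\le\mathrm{tw}_{d-1}(2^{3a}),\qquad 2^{3a}=(2^d/\gamma)^{O(d)}. \tag{5}$$
Since $\zeta(n)\le\gamma81^{-n^2}\le\gamma\mu(B)$, part 2 follows.

For part 3, take $f=1_A$ and $\epsilon=1/10$. On each translate $gB$, the function $f$ equals a constant $c(g)$ outside a set of measure at most $\zeta(n)$. Put $B'=B(\tau,1/8)$ and $H=\langle B'\rangle$. By (2), at most $289^{n^2}$ translates of $B'$ cover $G$. So $H$ is normal of index at most $289^{n^2}$, and (5) gives the stated bound on the index.

If $g^{-1}g'\in B'$, then $gB\cap g'B$ contains $gB'$, whose measure exceeds $2\zeta(n)$. Hence $c(g)=c(g')$. It follows that $D=\{g:c(g)=1\}$ is a union of cosets of $H$. Summing the errors over the covering translates of $B'$ gives
$$\mu(A\triangle D)\le289^{n^2}\zeta(n)\le\gamma289^{-n^2}\le\gamma\mu(H).\qquad∎$$

## 5. Proof of Theorem C

**Lemma 6.** *Let $G=H_0\ge H_1\ge\dots\ge H_d$ be subgroups. Let $f(g)\in\{0,1\}$ be the parity of $\max\{i:g\in H_i\}$. Then, for every $\epsilon>0$, $\dim_\epsilon f\le d$ and $f$ is $(3d+2,\epsilon)$-stable.*

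*Proof.* We first show, by downward induction on $l$, that a tree whose leaves lie in one left coset $C$ of $H_l$ has height at most $d-l$. For $l=d$ this holds because $f$ is constant on left cosets of $H_d$.

Let $l<d$, and let $a$ be the root of a tree of positive height. Then $f$ is nonconstant on $aC$, so $aC=H_l$. In one of the two subtrees, every leaf $b$ has $f(ab)\not\equiv l\pmod2$. These leaves lie in $a^{-1}H_{l+1}$, and the induction hypothesis applies.

For stability, suppose $f(a_ib_j)\ne f(a_jb_i)$ for all distinct $i,j\in X$, and that all the elements $a_i^{-1},b_i$ lie in one left coset of $H_l$. We show by downward induction that $|X|\le3(d-l)+1$. This is clear for $l=d$.

For $l<d$, put $u_i=a_i^{-1}H_{l+1}$ and $v_i=b_iH_{l+1}$. For $i\ne j$, one of $a_ib_j$ and $a_jb_i$ lies in $H_{l+1}$. Hence
$$u_i=v_j\quad\text{or}\quad u_j=v_i. \tag{6}$$
Call $i$ a *loop* if $u_i=v_i$. By (6), all loops have the same coset, so by induction there are at most $3(d-l-1)+1$ of them. Also by (6), distinct non-loops have distinct $u$'s and distinct $v$'s. Given one non-loop $i$, each alternative in (6) therefore holds for at most one other non-loop $j$. So there are at most three non-loops. ∎

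**The construction.** Put $r_i=\Psi^{\circ i}(1)$ and $m_i=3\lfloor1/(7\gamma(r_i))\rfloor\ge6$. Define iterated regular wreath products of alternating groups by
$$G_0=1,\qquad G_{i+1}=\mathrm{Alt}(m_i)^{G_i}\rtimes G_i.$$
Let $G=G_d$, and let $N_i$ be the kernel of the projection $G\to G_i$. Thus $N_i/N_{i+1}\cong\mathrm{Alt}(m_i)^{G_i}$.

Put $H_0=G$. Let $H_{i+1}$ consist of the elements of $N_i$ whose coordinate at $1\in G_i$ in this quotient fixes the point $1$. Then
$$N_{i+1}\le H_{i+1}<N_i\le H_i,\qquad[N_i:H_{i+1}]=m_i.$$
Let $f$ be the function from Lemma 6. Part 1 of the theorem follows. The other parts rest on four facts.

**(a)** *The normal subgroups of $G$ are $N_0,\dots,N_d$, and no $G_i$ has a nontrivial abelian normal subgroup.*

The base group of $G_{i+1}$ is a product of nonabelian simple groups, which $G_i$ permutes regularly. So it is a minimal normal subgroup with trivial centralizer. Every nontrivial normal subgroup therefore contains it. Both claims follow by induction.

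**(b)** *A faithful representation of $G_i$ has dimension at least $r_i$.*

This is trivial for $i=0$. The group $G_{i+1}$ contains an elementary abelian $3$-group of rank $m_i|G_i|/3$. Inductively $|G_i|\ge3^{r_i-1}$, so this rank is at least $r_{i+1}$. In particular $|G_{i+1}|\ge3^{r_{i+1}}$, which continues the induction. A faithful representation of $(\mathbb Z/3)^r$ has dimension at least $r$.

**(c)** *If $\tau:G\to\mathrm U(n)$ is a homomorphism, then $\tau(G)$ is $1/2$-separated.*

This is the commutator argument from the classical proof of Jordan's theorem. Suppose
$$E=\{x\in\tau(G):0<\|x-I\|<1/2\}$$
is nonempty, and choose $x\in E$ nearest to $I$. For $y\in E$,
$$\|xyx^{-1}y^{-1}-I\|\le2\|x-I\|\,\|y-I\|<\|x-I\|.$$
So $x$ commutes with $y$. The centre of $\langle E\rangle$ is then a nontrivial abelian normal subgroup of $\tau(G)$, contradicting (a).

**(d)** *For $i<d$, each value of $f$ is taken on more than a $\gamma(r_i)$ fraction of $N_i$.*

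One value is taken on $N_i\setminus H_{i+1}$. The other is taken on $H_{i+1}\setminus H_{i+2}$, where $H_{d+1}=\varnothing$. Both sets occupy at least a $1/(2m_i)$ fraction of $N_i$, and $1/(2m_i)>\gamma(r_i)$.

**Part 2.** Let $B=B(\tau,\delta)$. By (a), $\ker\tau=N_i$ for some $i$. By (b), $n\ge r_i$. By (c) and (2), $\mu(N_i)\ge25^{-n^2}$, and $B=N_i$ if $\delta\le1/2$. Under either hypothesis, therefore,
$$\zeta\le\gamma(n)\mu(N_i)\le\gamma(r_i)\mu(N_i).$$
Since $N_i\subseteq B$, fact (d) forces $i=d$. Hence $n\ge r_d$.

**Part 3.** For constant $\gamma$ we have $r_1=\lfloor1/(7\gamma)\rfloor$ and $r_{i+1}\ge2\cdot3^{r_i-1}\ge2^{r_i}$. This gives the first claim. By (a) and (d), the only possible $H$ is trivial, and its index is $|G_d|\ge3^{r_d}$. ∎

## 6. Proof of Theorem D

The group $K$ is now abelian, and we write it additively. Condition (3) concerns only one translate at each scale. We exploit this by measuring all densities relative to that translate.

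For a set $\Gamma$ of $r\ge1$ characters, put
$$|x|_\Gamma=\max_{\chi\in\Gamma}|\chi(x)-1|,\qquad B(\Gamma,\rho)=\{x:|x|_\Gamma<\rho\}.$$
For $0<\rho\le1$, dividing the circle into arcs and pigeonholing gives
$$\lambda(B(\Gamma,\rho))\ge(\rho/8)^r. \tag{7}$$

Put $Q=\lceil r\log(16/\rho)\rceil$ and $\Delta=\rho/(2Q)$. By (7), the measure cannot more than double at each of the $Q$ steps of length $\Delta$ from $\rho/2$ to $\rho$. So there is $u$ with
$$\rho/2\le u<u+\Delta\le\rho,\qquad\lambda(B(\Gamma,u+\Delta))\le2\lambda(B(\Gamma,u)).$$
Call $(u,\Delta)$ a *regular pair below $\rho$*.

We need a local form of Sanders' Bogolyubov lemma. Results of this kind for finite groups appear in [S, SS], and we include a proof for compact groups. It combines Croot–Sisask sampling [CS] with an entropy proof of Chang's lemma [Ch] in the spirit of [Le].

**Lemma 7.** *Let $|\Gamma|=r\ge1$, $0<\rho\le1$ and $M\ge2$. Suppose $B(\Gamma,\rho)$ is covered by at most $M$ translates of a symmetric Borel set $S$. Put $q=Mr\log(16/\rho)$. Then $S+S+S+S$ contains a Bohr set $B(\Gamma',\rho')$ with*
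$$\Gamma\subseteq\Gamma',\qquad|\Gamma'|\le r+O(\log^4M),\qquad\rho'\ge\rho q^{-O(1)}.$$

*Proof.* Choose regular pairs $(u_1,\Delta_1)$, $(u_2,\Delta_2)$ and $(u_3,\Delta_3)$ below $\rho$, $\Delta_1/2$ and $\Delta_2$, respectively. Then $\Delta_3\ge\rho q^{-O(1)}$. Put $B_j=B(\Gamma,u_j)$ and $B_j^+=B(\Gamma,u_j+\Delta_j)$.

For $j=1,2$, choose a compact set $A_j\subseteq B_j$ lying in one translate of $S$, with $\lambda(A_j)\ge\lambda(B_j)/(2M)$. Thus $\lambda(B_j^+)\le4M\lambda(A_j)$. Put
$$D=A_1+A_2,\qquad h(x)=\mathbb E_{a\in A_2}1_D(x+a),\qquad v(x)=\mathbb E_{a\in A_1}h(x+a).$$
Then $v$ is continuous, $v(0)=1$, and $v(x)>0$ implies $x\in S+S+S+S$. Both $D$ and $D-A_2$ lie in $B_1^+$. By Cauchy–Schwarz and Parseval,
$$\sum_\chi|\hat v(\chi)|\le\big(\lambda(D)/\lambda(A_1)\big)^{1/2}\le2M. \tag{8}$$

*Step 1: almost periods.* Set
$$k=\lceil\log(16M)\rceil,\qquad\theta=\frac1{16k},\qquad N=\lceil\theta^{-2}\ln(16M/\theta)\rceil=O(\log^3M).$$
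For $z\in K^N$, put $h_z(x)=N^{-1}\sum_j1_D(x+z_j)$. Let $\Omega$ be the set of $z\in A_2^N$ such that
$$\lambda\{x:|h_z(x)-h(x)|>\theta\}\le\theta\lambda(A_1).$$
For $z\in A_2^N$, both $h$ and $h_z$ vanish outside $B_1^+$. By Hoeffding's inequality, the average of the left side over $A_2^N$ is at most
$$2e^{-2N\theta^2}\lambda(B_1^+)\le\theta\lambda(A_1)/2.$$
So $\Omega$ occupies at least half of $A_2^N$.

For $t\in B_3$ we have $\Omega-(t,\dots,t)\subseteq(B_2^+)^N$. Averaging over $(B_2^+)^N$ gives a point $z$ for which
$$T=\{t\in B_3:z+(t,\dots,t)\in\Omega\}\quad\text{satisfies}\quad\lambda(T)\ge\tfrac12(4M)^{-N}\lambda(B_3).$$
For every $t\in T$ and $x\in K$, the value $v(x-t)$ is within $2\theta$ of $\mathbb E_{a\in A_1}h_z(x+a)$. Hence
$$|v(x+t-t')-v(x)|\le4\theta\qquad(x\in K,\ t,t'\in T).$$

*Step 2: the large spectrum.* Put
$$w(x)=\mathbb E\,v\Big(x+\sum_{j=1}^k(t_j-t_j')\Big),$$
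where the $t_j,t_j'$ are independent and uniform in $T$. Then $\|w-v\|_\infty\le1/4$ and $\hat w(\chi)=\hat v(\chi)|\mathbb E_T\chi|^{2k}$.

Let $\Lambda=\{\chi:|\mathbb E_T\chi|\ge1/2\}$, and suppose that
$$|\chi(x)-1|\le\frac1{16M}\qquad\text{for all }\chi\in\Lambda. \tag{9}$$
Then (8) gives
$$|w(x)-w(0)|\le2M\max\{1/(16M),\,2\cdot4^{-k}\}=1/8.$$
So $v(x)\ge3/8>0$. It remains to find a Bohr set on which (9) holds.

*Step 3: controlling the spectrum.* For continuous $\psi:K\to\mathbb R$, let $\nu_\psi$ be the probability measure with density proportional to $e^\psi$, and put
$$\mathcal J(\psi)=\ln\int e^\psi\,d\lambda-\mathbb E_T\psi-\ln\lambda(T).$$
By Jensen's inequality, $\mathcal J(\psi)\ge0$. Start with
$$\psi_0(x)=-R\max\{0,|x|_\Gamma-u_3\},\qquad R=\Delta_3^{-1}\ln(1/\lambda(B_3))\le q^{O(1)}/\rho.$$
Then $\int e^{\psi_0}\,d\lambda\le\lambda(B_3^+)+\lambda(B_3)\le3\lambda(B_3)$, and $\psi_0=0$ on $T$. So $\mathcal J(\psi_0)=O(\log^4M)$.

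Suppose some character has $|\mathbb E_T\chi-\nu_\psi(\chi)|>1/4$. Choose $|c|=1$ so that $\phi=\operatorname{Re}(c\chi)$ satisfies $\mathbb E_T\phi-\nu_\psi(\phi)>1/4$. Hoeffding's lemma gives
$$\ln\nu_\psi(e^{\phi/4})\le\nu_\psi(\phi)/4+1/32.$$
So replacing $\psi$ by $\psi+\phi/4$ decreases $\mathcal J$ by at least $1/32$. The process stops after $\ell=O(\log^4M)$ steps. At that point $|\nu_\psi(\chi)|\ge1/4$ for every $\chi\in\Lambda$.

Let $\Gamma'$ consist of $\Gamma$ and the characters used. Then $|\psi(y-x)-\psi(y)|\le(R+\ell)|x|_{\Gamma'}$. Comparing $\nu_\psi$ with its translate by $x$ gives, for $\chi\in\Lambda$,
$$\tfrac14|\chi(x)-1|\le|\chi(x)-1|\,|\nu_\psi(\chi)|\le e^{(R+\ell)|x|_{\Gamma'}}-1.$$
Thus (9) holds on $B(\Gamma',\rho')$, where $\rho'=1/(128M(R+\ell+1))$. ∎

**Proof of Theorem D.** Put $\eta=2^{-d-4}\gamma$ and $M=(4/\eta)^d$, so that $\log M=O(L)$. Let $\Gamma_0$ consist of the trivial character, and let $\rho_0=1$.

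Given $(\Gamma_i,\rho_i)$, choose a regular pair $(\delta_i,\Delta_i)$ below $\rho_i/4$. Put
$$U_i=B(\Gamma_i,\delta_i),\qquad C_i=\{x:|x|_{\Gamma_i}\le\delta_i\},\qquad\zeta_i=\gamma\lambda(U_i).$$
If every translate of $C_i$ is $\zeta_i$-good, stop. Otherwise choose a translate $g_i+C_i$ that is not $\zeta_i$-good, and put
$$Y=g_i+B(\Gamma_i,\delta_i+\Delta_i),\qquad Y'=g_i+B(\Gamma_i,\delta_i+\tfrac45\Delta_i),\qquad X=B(\Gamma_i,\Delta_i/10).$$
Let $S$ be the symmetric Borel set of all $s\in B(\Gamma_i,\Delta_i/5)$ such that, for both signs,
$$\lambda\{y\in Y':|F(y\pm s)-F(y)|>\epsilon\}\le2\eta\lambda(U_i).$$

Apply Lemma 3 to $X$ and the normalized Haar measure on $Y$. We have $Y'-X\subseteq Y$ and $\lambda(Y)\le2\lambda(U_i)$. So each pair $b,b'$ supplied by that lemma has $b-b'\in S$. Hence at most $M$ translates of $S$ cover $X$.

Lemma 7 now gives $B(\Gamma_{i+1},\rho_{i+1})\subseteq S+S+S+S$, with $\Gamma_i\subseteq\Gamma_{i+1}$. We may take $\rho_{i+1}\le\rho_i/2$. Adding at most three elements of $S$ to a point of $g_i+C_i$ gives a point of $Y'$. Therefore every $w\in B(\Gamma_{i+1},\rho_{i+1})$ satisfies
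$$\lambda\{y\in g_i+C_i:|F(y+w)-F(y)|>4\epsilon\}\le8\eta\lambda(U_i)=2^{-d-1}\zeta_i.$$

Suppose the process does not stop at any $i\le d$. For $i<d$, every $w\in\sum_{j=i+1}^d(C_j+C_j)$ has
$$|w|_{\Gamma_{i+1}}\le\sum_{j=i+1}^d2\delta_j<\rho_{i+1}.$$
So (3) holds, and Lemma 4 is contradicted. The process therefore stops at some $i\le d$.

By Lemma 7, $|\Gamma_j|=O(dL^4)$ for all $j\le i$. The numbers $\ell_j=\log(16/\rho_j)$ satisfy $\ell_0=4$ and
$$\ell_{j+1}\le\ell_j+O(L+\log|\Gamma_j|+\log\ell_j).$$
Since $d\le L$, induction gives $\ell_j=O((j+1)L)$. As $\delta_i\ge\rho_i/8$, we obtain $\log(1/\delta_i)=O(dL)$. Apply Lemma 2 to the diagonal representation given by $\Gamma_i$. It gives the required Bohr set $B$, with $\mu(B)\ge\lambda(U_i)$. The bound on $\mu(B)$ follows from (7). ∎

## 7. What remains open

The tower height is determined exactly in terms of $d$. In terms of the stability parameter $k$, our results place it only between $k/3-O(1)$ and $O(4^k/\epsilon)$.

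In Theorem D, the dimension must grow at least like $\log(1/\gamma)$. Indeed, the indicator of a point in $\mathbb F_2^s$ has $d=1$, and Bohr sets in this group are subgroups. If $\gamma<2^{-s}$, only the trivial subgroup works, so $n\ge s$. I do not know whether $\mu(B)\ge\gamma^{O_d(1)}$ is always achievable in abelian groups. I have not optimized the exponent $4$; recent improvements to the global Bogolyubov lemma appear in [F, PRS].
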